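\documentclass[11pt, leqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\AGL}{\operatorname{AGL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Geometric Permutation Groups of Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A permutation group is geometric, or hereditarily transitive, if the pointwise stabilizer of every finite set is transitive on the elements that it moves. We classify the geometric groups of finite rank at least $17$ on sets of arbitrary cardinality. They are wreath products and certain subgroups of them, alternating groups, and linear or affine groups over division rings. In particular, an infinite primitive geometric group of such a rank is the full affine group of a vector space.
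\end{abstract}
\maketitle

\section*{Introduction}

\noindent Let $G$ be a group of permutations of a set $X$. For a finite subset $S\subset X$, let $G_S$ be its pointwise stabilizer and let $\cl(S)$ be the set of elements fixed by $G_S$. The group $G$ is \textit{geometric} \cite{CD79}, or \textit{hereditarily transitive} \cite{Zi88}, if $G_S$ is transitive on $X\setminus\cl(S)$ whenever this set is non-empty. Then $\cl$ is the closure operator of a matroid, whose rank is called the \textit{rank} of $G$. When the rank is finite, $G$ acts sharply transitively on the ordered bases. The notion is thus a common generalization of the sharply $n$-transitive groups and of the general linear and affine groups.

\vspace{0.2cm}

\noindent The classification problem for these groups goes back to Jordan, who proved that a finite sharply $n$-transitive group with $n\geq 4$ is symmetric, alternating, $M_{11}$ or $M_{12}$. Tits \cite{Ti52} and Hall \cite{Ha54} proved that there is no infinite one. In ranks $2$ and $3$, on the other hand, free constructions give many infinite examples \cite{RST17, Te16}, and no classification can be expected.

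\vspace{0.2cm}

\noindent Three cases of the general problem are understood. The finite geometric groups were determined by Maund \cite{Ma89}, using the classification of finite simple groups, and in rank at least $7$ by Zil'ber \cite{Zi88} without it. Zil'ber also treated infinite rank, extending Urbanik's description of $v^*$-algebras \cite{Ur66}. (Our account of \cite{Zi88} is second-hand; see \cite{Ca99, HK18}.) Finally, Cameron \cite{Ca92} proved that there is no infinite geometric group of rank $4$, hence of any finite rank $n\geq 4$, whose proper flats are finite. To our knowledge the remaining case, that of finite rank and infinite flats, has been open however large the rank. It is the case which contains $\GL_n(D)$ and $\AGL_{n-1}(D)$ for an infinite division ring $D$. Counting is not available there, and only boundedly many independent elements can be chosen.

\vspace{0.2cm}

\noindent We solve the problem in every finite rank $n\geq 17$. If $V$ is a vector space over a division ring and $V_0$ is a subspace, we write $\GL(V,V_0)$ for the group of linear automorphisms of $V$ which fix $V_0$ pointwise. The elements fixed by the whole group play no role, so we state the result for transitive groups.

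\begin{theoA}
Let $n\geq 17$. Up to isomorphism of permutation groups, the transitive geometric groups of rank $n$ are the following.
\begin{enumerate}
\item The wreath product $H\wr\Sym(n)$ on $H\times\{1,\dots,n\}$, where $H$ is a non-trivial group.
\item The group $\{(h_0,\dots,h_n;\pi)\in H\wr\Sym(n+1) : h_0\cdots h_n=\chi(\pi)\}$ on $H\times\{0,\dots,n\}$, where $H$ is an abelian group and $\chi:\Sym(n+1)\to H$ is a homomorphism.
\item The group $\Alt(n+2)$ in its natural action.
\item The group $\GL(V,V_0)$ on $V\setminus V_0$, where $\dim V/V_0=n$.
\item The group $V\rtimes\GL(V,V_0)$ on $V$, where $\dim V/V_0=n-1$.
\end{enumerate}
In $(4)$ and $(5)$, the division ring and the dimension of $V_0$ are arbitrary.
\end{theoA}

\noindent This characterizes the affine groups by a property of their stabilizers, with no topological or algebraic hypothesis.

\begin{corB}
An infinite primitive geometric group of finite rank $n\geq 17$ is $\AGL_{n-1}(D)$ acting on $D^{n-1}$, for some infinite division ring $D$.
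\end{corB}

\noindent A structure is called \textit{quasi-Urbanik} if its automorphism group is geometric. The next statement requires no stability or saturation.

\begin{corC}
If a quasi-Urbanik structure has finite dimension at least $17$ and its geometry has infinitely many points, then this geometry is a projective or an affine space over a division ring.
\end{corC}

\noindent We do not claim that $17$ is optimal. The group $M_{12}$ shows that the bound in Theorem A must be at least $6$, and we leave the ranks from $4$ to $16$ open.

\vspace{0.2cm}

\noindent To prove Theorem A we study equivariant functions of one variable with parameters. The main step (Theorem \ref{ThmInterpolation}) says that, in large rank, such a function with few parameters cannot take two independent values freely. If it could, composition would give a function taking three values freely. This would produce a symmetric binary operation, hence a four-term relation preserved by all functions, and a second composition would destroy that relation. The composition lemma is an elementary counterpart of Hrushovski's theorem on pseudolinear types (see \cite{Pi96}). If the matroid has no short circuit, we finish by a centralizer argument of the kind used by Jordan and Hall. Otherwise we build a group of translations, following Weil's method of generically defined group laws \cite{We55}. None of the classification results above is used.

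\vspace{0.2cm}

\noindent Section 1 fixes the language and Section 2 contains the main step. Sections 3 and 4 treat the two cases just described. The results stated above are deduced in Section 5.

\section{Preliminaries}

\noindent Throughout, $G$ is a geometric group of permutations of $X$, of finite rank $n$. It need not be transitive unless we say so.

\subsection{The matroid}

The operator $\cl$ is a closure operator. We include the proof of the exchange property, since $X$ may be infinite.

\begin{lemma}
If $y\in\cl(S,x)\setminus\cl(S)$, then $x\in\cl(S,y)$.
\end{lemma}

\begin{proof}
Passing to $G_S$ acting on $X\setminus\cl(S)$, we may assume that $S=\emptyset$ and that $G$ is transitive. Write $y<x$ if $y\in\cl(x)$ and $x\notin\cl(y)$. This is an invariant strict partial order. Suppose that it is non-empty. The pairs $(y,x)$ with $x\notin\cl(y)$ form one orbit, so $G_x$ is transitive on $\{y:y<x\}$. It also fixes this set pointwise. Hence every element has exactly one element below it, which is impossible for a strict partial order.
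\end{proof}

\noindent The words \textit{independent}, \textit{basis}, \textit{flat} and \textit{circuit} (minimal dependent set) refer to this matroid. Two elements $x,y$ are \textit{equivalent over $S$} if $\cl(S,x)=\cl(S,y)\neq\cl(S)$. The equivalence classes over $\emptyset$ are the \textit{points}. As in any matroid, $\cl(R,S)\cap\cl(R,S')=\cl(R)$ if $R,S,S'$ are disjoint and their union is independent.

\vspace{0.2cm}

\noindent By induction on $k$, the group $G_S$ is transitive on the $k$-tuples which are independent over $S$. In particular, given two ordered bases of a flat $Y$, exactly one permutation of $Y$ induced by $G$ maps the first to the second. The fixed set of such a permutation is a flat. We will use the following consequence twice.

\begin{lemma}\label{LemReflection}
Let $(a,b,C)$ be an independent tuple and let $\sigma\in G_C$ exchange $a$ and $b$. If $\sigma$ fixes an element $e\in\cl(a,b,C)\setminus\cl(C)$, then its fixed set in $\cl(a,b,C)$ is $\cl(e,C)$.
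\end{lemma}

\begin{proof}
This fixed set is a proper subflat of $\cl(a,b,C)$ containing the hyperplane $\cl(e,C)$.
\end{proof}

\noindent If $E$ is an independent set of size $j$, then $G_E$ is geometric of rank $n-j$, with closure $S\mapsto\cl(S,E)$. Up to conjugacy it depends only on $j$, and we denote it by $G^{(j)}$.

\subsection{Operations}

A $k$-ary \textit{operation} is a $G$-equivariant map from the set of independent $k$-tuples to $X$. An operation $F$ satisfies $F(\bar a)\in\cl(\bar a)$. Conversely, if $\bar a$ is independent, every element of $\cl(\bar a)$ is $F(\bar a)$ for a unique operation $F$. An identity or a dependence between operations which holds at one independent tuple holds at all of them. Operations of $G$ give operations of $G_E$, by restriction or by substituting the elements of $E$ for some variables.

\vspace{0.2cm}

\noindent We often single out one variable and write $F(x,C)$, where $C$ is a tuple of \textit{parameters}.

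\section{Interpolation}

\begin{definition}
An operation $F(x,C)$ with $p$ parameters \textit{interpolates $k$ values} if $k+p\leq n$ and, for independent $(a_1,\dots,a_k,C)$, the $2k$-tuple
$$(a_1,\dots,a_k,F(a_1,C),\dots,F(a_k,C))$$
is independent. We say that $G$ has \textit{property $(I_k)$} if there is such an operation with $p=k$.
\end{definition}

\noindent When $p=k$, this $2k$-tuple is a basis of $\cl(\bar a,C)$. Hence $(I_k)$ passes to every $G^{(j)}$ of rank at least $2k$. In general, the $2k$-tuple can be completed to a basis by $p-k$ elements of $C$. Fixing these elements, we obtain:
\begin{equation}\label{EqLocalize}
\text{if an operation with $p$ parameters interpolates $k$ values, then $G^{(p-k)}$ has $(I_k)$.}
\end{equation}
If $F$ interpolates $k\geq 2$ values, then $F(a,C)$ lies neither in $\cl(a)$ nor in $\cl(C)$. In particular it is equivalent to $a$ over $C$.

\begin{theorem}\label{ThmInterpolation}
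If $G$ has $(I_2)$ and $(I_3)$, then $n\leq 11$. If $G$ has $(I_2)$, then $n\leq 14$.
\end{theorem}

\noindent In the next four lemmas, $G$ has $(I_2)$, witnessed by an operation $F(x,c,d)$. The first lemma says that applying $F$ coordinatewise destroys a dependence.

\begin{lemma}\label{LemComposition}
Let $k\geq 2$ and let $(y_1,\dots,y_k,c_1,\dots,c_k,d_1,\dots,d_k)$ be independent. Suppose that $\{y_0,y_1,\dots,y_k\}$ is a circuit, that $c_0\in\cl(c_1,\dots,c_k)$ and $d_0\in\cl(d_1,\dots,d_k)$, and that $c_0,d_0\notin\cl(\emptyset)$. Then the elements $z_i=F(y_i,c_i,d_i)$, for $0\leq i\leq k$, are independent.
\end{lemma}

\begin{proof}
Put $W=\{c_i,d_i:1\leq i\leq k\}$. Each $z_i$ is equivalent to $y_i$ over $W$, so any $k$ of the $z_i$ are independent. If the conclusion fails, they therefore form a circuit. Assume this.

Let $y_0'=F(y_0,c_2,d_2)$. It is equivalent to $y_0$ over $W$. It does not lie in $\cl(y_1,\dots,y_k)$, because this flat meets $\cl(y_0,c_2,d_2)$ in $\cl(y_0)$. For $j=1,2$, choose $g_j\in G$ which fixes $W$ and all $y_i$ with $i\notin\{0,j\}$, and which maps $y_0$ to $y_0'$. Then $g_j$ fixes $z_i$ for $i\notin\{0,j\}$, and
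$$g_1z_0=F(y_0',c_0,d_0)=g_2z_0.$$
Consider the set $Y=\{y_1,\dots,y_k\}\cup\{c_i,d_i:2\leq i\leq k\}$. Its closure contains $y_0'$, hence $g_1y_1$ and $g_2y_2$. It also contains $z_2,\dots,z_k$ and $g_2z_2=F(g_2y_2,c_2,d_2)$. Applying $g_2$ to the relation $z_0\in\cl(z_1,\dots,z_k)$ gives $g_2z_0\in\cl(Y,z_1)$. Applying $g_1$ to $z_1\in\cl(z_0,z_2,\dots,z_k)$ then gives
$$g_1z_1\in\cl(Y,z_1).$$
We have $y_0'\in\cl(g_1y_1,y_2,\dots,y_k)$, so $g_1y_1\notin\cl(y_1)$. The pair $(c_1,d_1)$ is independent over $Y$, so $(y_1,g_1y_1,c_1,d_1)$ is independent. Since $z_1=F(y_1,c_1,d_1)$ and $g_1z_1=F(g_1y_1,c_1,d_1)$, property $(I_2)$ gives
$$c_1,d_1\in\cl(y_1,g_1y_1,z_1,g_1z_1)\subset\cl(Y,z_1).$$
This contradicts the independence of $(c_1,d_1)$ over $Y$.
\end{proof}

\begin{lemma}\label{LemThree}
If $n\geq 9$, then $G^{(3)}$ has $(I_3)$.
\end{lemma}

\begin{proof}
Let $(a_0,a_1,a_2,P,Q,R)$ be independent, where $P,Q,R$ are pairs. Put $y_i=F(a_i,P)$, $c_i=F(a_i,Q)$ and $d_i=F(a_i,R)$. Over $\{a_0,a_1,a_2\}$, any two of the $y_i$ have the same closure as $P$, and likewise for the $c_i$ with $Q$ and the $d_i$ with $R$. Lemma \ref{LemComposition} therefore applies to the group $G_{a_0,a_1,a_2}$, with $k=2$. It shows that the operation
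$$(x,P,Q,R)\mapsto F\big(F(x,P),F(x,Q),F(x,R)\big)$$
interpolates $3$ values. This operation has $6$ parameters, and we conclude by \eqref{EqLocalize}.
\end{proof}

\noindent A binary operation $f$ is called \textit{symmetric} if $f(a,b)=f(b,a)\notin\cl(\emptyset)$.

\begin{lemma}\label{LemSymmetric}
If $G$ also has $(I_3)$, then $G^{(3)}$ has a symmetric operation.
\end{lemma}

\begin{proof}
Let $\Phi$ witness $(I_3)$, let $(a_1,a_2,a_3,P)$ be independent with $P$ a triple, and put $x_i=\Phi(a_i,P)$. Since $(a_1,a_2,x_1,x_2)$ is independent, transitivity gives a pair $(c,d)$, independent over $a_1,a_2$, such that
$$x_1=F(a_1,c,d)\quad\text{and}\quad x_2=F(a_2,c,d).$$
It lies in $\cl(a_1,a_2,x_1,x_2)$. It is unique, because an element of $G_{a_1,a_2}$ mapping one such pair to another fixes $x_1$ and $x_2$. Hence an element of $G_P$ exchanging $a_1$ and $a_2$ fixes $c$ and $d$.

Suppose that $c,d\in\cl(P)$. Applying an element of $G_P$ which maps $a_1$ to $a_3$, we get $x_3=F(a_3,c,d)\in\cl(a_1,a_2,a_3,x_1,x_2)$, contrary to $(I_3)$. So one of $c,d$ lies in $\cl(a_1,a_2,P)\setminus\cl(P)$, and it is the value at $(a_1,a_2)$ of a symmetric operation of $G_P$.
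\end{proof}

\begin{lemma}\label{LemEight}
If $G$ also has $(I_3)$ and a symmetric operation $f$, then $n\leq 8$.
\end{lemma}

\begin{proof}
If $f(a,b)$ were in $\cl(a)$, it would be in $\cl(a)\cap\cl(b)=\cl(\emptyset)$ by symmetry. So $\{a,b,f(a,b)\}$ is a circuit. Let $(y_1,y_2,y_3)$ be independent and put $e=f(y_1,y_2)$. An element of $G_e$ mapping $y_2$ to $y_3$ maps $y_1$ to an element $y_0$ with $f(y_0,y_3)=e$. Over any two of $y_1,y_2,y_3$, the element $y_0$ is equivalent to the third. Thus $\{y_0,\dots,y_3\}$ is a circuit.

\vspace{0.2cm}

\noindent\textbf{Claim.} \textit{Let $C$ be independent over $y_1,y_2,y_3$ and let $\Theta$ be an operation with $\Theta(y_1,C)\notin\cl(C)$. Then the elements $w_i=\Theta(y_i,C)$ satisfy $w_0\in\cl(w_1,w_2,w_3)$.}

\vspace{0.2cm}

\noindent\textit{Proof of the Claim.} The pair $(w_1,w_2)$ is independent. An element of $G_C$ exchanging $y_1$ and $y_2$ fixes $e$ and $f(w_1,w_2)$, so $f(w_1,w_2)\in\cl(e,C)$ by Lemma \ref{LemReflection}. An element of $G_C$ mapping $(y_1,y_2)$ to $(y_0,y_3)$ fixes $e$, hence it fixes $f(w_1,w_2)$. This gives $f(w_0,w_3)=f(w_1,w_2)$, and the Claim follows.

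\vspace{0.2cm}

\noindent Suppose now that $n\geq 9$. Let $\Phi$ witness $(I_3)$ and choose triples $Q,R$ such that $(y_1,y_2,y_3,Q,R)$ is independent. Put $c_i=\Phi(y_i,Q)$ and $d_i=\Phi(y_i,R)$. The nine elements $y_i,c_i,d_i$ with $1\leq i\leq 3$ are independent by $(I_3)$. By the Claim, $c_0\in\cl(c_1,c_2,c_3)$ and $d_0\in\cl(d_1,d_2,d_3)$. Lemma \ref{LemComposition} shows that the four elements $z_i=F(y_i,c_i,d_i)$ are independent. But $z_i=\Theta(y_i,Q,R)$, where
$$\Theta(x,Q,R)=F\big(x,\Phi(x,Q),\Phi(x,R)\big),$$
and $z_1\notin\cl(Q,R)$ since $z_1\neq z_2$. This contradicts the Claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmInterpolation}]
Suppose that $G$ has $(I_2)$ and $(I_3)$ and that $n\geq 12$. Then $G^{(3)}$ has rank at least $9$, has $(I_2)$ and $(I_3)$, and has a symmetric operation by Lemma \ref{LemSymmetric}. This contradicts Lemma \ref{LemEight}. If $G$ has $(I_2)$ and $n\geq 15$, then $G^{(3)}$ has $(I_2)$ and $(I_3)$ by Lemma \ref{LemThree}, and its rank is at least $12$. We have just excluded this.
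\end{proof}

\begin{corollary}\label{CorTame}
Let $n\geq 17$ and let $F(x,C)$ be an operation with at most $4$ parameters. If $(a,b,C)$ is independent, then $F(b,C)\in\cl(a,b,F(a,C))$.
\end{corollary}

\begin{proof}
By \eqref{EqLocalize} and Theorem \ref{ThmInterpolation}, the tuple $(a,b,F(a,C),F(b,C))$ is dependent. This gives the result unless $F(a,C)\in\cl(a,b)$, and in that case $F(b,C)\in\cl(a,b)$ by symmetry.
\end{proof}

\section{Geometric groups without short circuits}

\noindent We call a circuit \textit{short} if it has $3$ or $4$ elements.

\begin{theorem}\label{ThmLong}
If $G$ is transitive, $n\geq 17$ and there is no short circuit, then $G$ is of type $(1)$, $(2)$ or $(3)$ in Theorem A.
\end{theorem}

\noindent Let $\Gamma$ be a permutation group preserving a partition into at least $t$ classes, which we again call points. An element \textit{stabilizes} a point if it maps it to itself, and \textit{fixes} it if it fixes all of its members. We say that $\Gamma$ is \textit{$t$-sharp} if:
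\begin{itemize}
\item an element of $\Gamma$ which fixes one member of a point fixes the point;
\item $\Gamma$ is sharply transitive on the $t$-tuples whose entries lie in distinct points.
\end{itemize}
A non-trivial element then fixes at most $t-1$ points. We choose one such tuple $(a_1,\dots,a_t)$ and regard $\Sym(t)$ as the subgroup of $\Gamma$ permuting the $a_i$. The points containing no $a_i$ are called \textit{outer}.

\begin{lemma}\label{LemStabilize}
Let $\Gamma$ be $t$-sharp with $t\geq 5$. If $\Alt(t)$ stabilizes every outer point, then it fixes every outer point.
\end{lemma}

\begin{proof}
Let $p$ be an outer point and let $N$ be the kernel of the action of $\Gamma$ on the set of points. For a set $T$ of $t-1$ points other than $p$, let $N_T$ be the subgroup of $N$ fixing the points in $T$. The subgroup of $\Gamma$ fixing $p$ is transitive on these sets $T$. So the group $H_p$ induced by $N_T$ on $p$ does not depend on $T$.

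Let $T_i$ be the set of the points of the $a_j$ with $j\neq i$. An element of $N_{T_1}$ commutes with an element of $N_{T_2}$, since their commutator fixes every $a_j$. Hence $H_p$ is abelian.

Let $\gamma=(1\,2\,3)$. By hypothesis it induces a $3$-cycle on the set of points. Choose $u\in\Gamma$ which fixes $a_j$ for $j\neq 4$ and maps $a_4$ into $p$. Then $\gamma'=u\gamma u^{-1}$ induces the same $3$-cycle, agrees with $\gamma$ on $a_j$ for $j\neq 4$, and fixes $p$. Thus $\gamma'^{-1}\gamma\in N_{T_4}$, and $\gamma$ acts on $p$ as an element of $H_p$. The same holds for every $3$-cycle. So the perfect group $\Alt(t)$ acts on $p$ through an abelian group, hence trivially.
\end{proof}

\begin{lemma}\label{LemSharp}
Let $\Gamma$ be $t$-sharp with $t\geq 9$. Then $\Alt(t)$ fixes every outer point, and there are at most two outer points.
\end{lemma}

\begin{proof}
Suppose that $\sigma=(1\,2)$ does not stabilize some outer point, and let $x$ be a member of that point. The fixed set $Z$ of $\sigma$ is a union of $t-2$ or $t-1$ points. Let $L$ be the centralizer of $\sigma$ in the pointwise stabilizer of $\{a_1,a_2,x,\sigma x\}$. Any $t-4$ members of distinct points of $Z$ complete $(a_1,a_2,x,\sigma x)$ to a $t$-tuple in distinct points. The element of $\Gamma$ mapping one such $t$-tuple to another commutes with $\sigma$. Hence $L$ acts faithfully on $Z$ as a $(t-4)$-sharp group.

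With respect to $(a_5,\dots,a_t)$, the group $L$ has at most three outer points, among them those of $a_3$ and $a_4$. Its perfect subgroup $\Alt(t-4)$ stabilizes each of them, so it fixes them by Lemma \ref{LemStabilize}. The element of $L$ which acts as $(5\,6\,7)$ on $a_5,\dots,a_t$ therefore fixes $a_1,\dots,a_4$. So it is the element $(5\,6\,7)$ of $\Sym(t)$, and we conclude that $(5\,6\,7)$ fixes $x$.

The same argument applies to every transposition in $\Sym(\{1,2,3,4\})$. Since $(5\,6\,7)$ fixes at most two outer points, this group moves at most two outer points. Hence $(1\,2\,3)$ stabilizes all outer points, and so does $\Alt(t)$. By Lemma \ref{LemStabilize} it fixes them. As $(5\,6\,7)$ fixes at most two of them, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLong}]
Let $P$ be the set of points. The unary operations form a group of permutations of $X$ which commutes with $G$ and acts regularly on each point. We may thus write $X=H\times P$ for a group $H$, in such a way that $G\leq H\wr\Sym(P)$.

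If all circuits have size $2$, then $|P|=n$. Both $G$ and $H\wr\Sym(n)$ are sharply transitive on ordered bases, so they are equal. Moreover $H\neq 1$, since $\Sym(n)$ has rank $n-1$. This is type $(1)$.

Otherwise, let $t+1\geq 5$ be the least size of a circuit with more than two elements. Any $t$ members of distinct points are independent. Every flat of rank $t$ has more than $t$ points, and the group induced on it is $t$-sharp.

\vspace{0.2cm}

\noindent\textbf{Step 1: $t\geq 9$.} Suppose that $t\leq 8$, and write a circuit of size $t+1$ as $\{a,F(a,C)\}\cup C$, where $|C|=t-1$. For $a_1,a_2,a_3$ independent over $C$, the six elements $a_i$ and $F(a_i,C)$ lie in distinct points. So $F$ interpolates $2$ values, and it interpolates $3$ values if $t\geq 6$. By \eqref{EqLocalize}, the group $G^{(t-3)}$ has $(I_2)$, and also $(I_3)$ if $t\geq 6$. Its rank is at least $15$ if $t\leq 5$, and at least $12$ in any case. This contradicts Theorem \ref{ThmInterpolation}.

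\vspace{0.2cm}

\noindent\textbf{Step 2: $t=n$.} Otherwise, let $(a_1,\dots,a_{t+1})$ be independent and let $\gamma$ be the permutation of its closure induced by $(1\,2\,3)$. For each $i\geq 4$, the flat $\cl(a_j:j\neq i)$ has an outer point $p_i$, which $\gamma$ fixes by Lemma \ref{LemSharp}. The $p_i$ are distinct, because a flat of rank $t-1$ has only $t-1$ points. So $\gamma$ fixes at least $2(t-2)$ points. Its fixed set has rank at most $t$, hence at most $t+2$ points by Lemma \ref{LemSharp}. This is impossible since $t\geq 9$.

\vspace{0.2cm}

\noindent\textbf{Step 3: the group.} Now $G$ is $n$-sharp, and $|P|$ is $n+1$ or $n+2$. Let $(a_1,\dots,a_n)$ be a basis and let $\gamma=(1\,2\,3)$.

Suppose that $|P|=n+2$. Replace $a_1$ by any $a_1'$ in the same point and let $\gamma'$ be the corresponding $3$-cycle. Then $\gamma^{-1}\gamma'$ fixes $a_2,a_4,\dots,a_n$ and both outer points, so it is trivial and $a_1'=a_1$. Hence $H=1$, and $G$ has index $2$ in $\Sym(n+2)$. This is type $(3)$.

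Suppose that $|P|=n+1$. The kernel $N=G\cap H^{n+1}$ of the action on $P$ projects bijectively onto any $n$ coordinates. So the abelian group $H_p$ in the proof of Lemma \ref{LemStabilize} is all of $H$. Let $\nu\in N$ act by $h$ on the point of $a_1$ and fix $a_2,\dots,a_n$. Since $\gamma$ fixes the outer point, $\nu\gamma\nu^{-1}\gamma^{-1}=(h,h^{-1},1,\dots,1)$. The conjugates of these elements generate $\{(h_i):\prod h_i=1\}$, which is therefore equal to $N$. The homomorphism $(h_0,\dots,h_n;\pi)\mapsto\prod h_i$ thus factors through $G/N=\Sym(n+1)$. This is type $(2)$.
\end{proof}

\section{Geometric groups with short circuits}

\noindent In this section $G$ is transitive, $n\geq 17$, and there is a short circuit.

\begin{theorem}\label{ThmShort}
The group $G$ is of type $(4)$ or $(5)$ in Theorem A.
\end{theorem}

\noindent We first construct an operation which behaves like $x-a+b$, then an abelian group, and finally a division ring.

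\subsection{A ternary operation}

\begin{lemma}\label{LemMalcev}
There is a ternary operation $m$ such that the following identities hold, all their terms being defined, whenever their variables are independent.
\begin{enumerate}
\item[(M1)] $m(m(x,a,b),b,a)=x$;
\item[(M2)] $m(m(x,a,b),b,c)=m(x,a,c)$;
\item[(M3)] $m(x,y,m(y,a,b))=m(x,a,b)$;
\item[(M4)] $m(x,a,b)=m(b,a,x)$;
\item[(M5)] $m(m(x,a,b),u,v)=m(m(x,u,v),a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write a short circuit as $\{x,s,F(x,s,E)\}\cup E$ with $|E|\leq 1$. Let $F^-$ be the operation such that $F^-(F(x,s,E),s,E)=x$. For independent $(x,s,s',E)$, put
$$\Psi_{s,s'}(x)=F^-(F(x,s,E),s',E).$$
This element is equivalent to $x$ over $s,s',E$, and to $s'$ over $x,s,E$. Moreover,
\begin{equation}\label{EqPsi}
\Psi_{s',s}\Psi_{s,s'}(x)=x\quad\text{and}\quad\Psi_{s',s''}\Psi_{s,s'}(x)=\Psi_{s,s''}(x).
\end{equation}
If $(x,a,s,s',E)$ is independent, then so is $(x,a,\Psi_{s,s'}(a))$. By Corollary \ref{CorTame}, there is an operation $m$ such that
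$$\Psi_{s,s'}(x)=m\big(x,a,\Psi_{s,s'}(a)\big).$$
With $b=\Psi_{s,s'}(a)$ and $c=\Psi_{s,s''}(a)$, the identities \eqref{EqPsi} become (M1) and (M2), and both sides of (M3) are equal to $\Psi_{s,s'}(x)$. We also see that $m(x,a,b)$ is equivalent to $x$ over $a,b$, and to $b$ over $x,a$.

To prove (M4), let $(a,b,u,v,p,q)$ be independent and put $\Theta(x)=m(m(u,v,x),p,q)$. Let $y=m(u,v,a)$, $z=\Theta(a)$ and $y'=m(y,a,b)$. The tuple $(a,b,y,z)$ is independent. We have $m(u,v,b)=y'$ by (M2), and then $\Theta(b)=m(y',y,z)$ by (M3). Corollary \ref{CorTame}, applied to $\Theta$, gives an operation $N$ such that
$$m(m(y,a,b),y,z)=N(a,b,z)$$
for all independent $(a,b,y,z)$. Take $w\notin\cl(a,b,y,z)$. Using (M3), we get
$$N(y,y',z)=m(m(w,y,y'),w,z)=m(m(w,a,b),w,z)=N(a,b,z)=m(y',y,z).$$
Since $(y,y',z)$ is independent, it follows that $N(a,b,z)=m(b,a,z)$ identically. Hence $m(y',y,z)=m(b,a,z)$. Now (M1) and (M2) give
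$$m(y,a,b)=y'=m(m(y',y,z),z,y)=m(m(b,a,z),z,y)=m(b,a,y).$$

For (M5), put $x'=m(x,u,v)$. By (M3), (M4) and (M2),
$$m(m(x,a,b),u,v)=m(m(b,a,x),x,x')=m(b,a,x')=m(x',a,b).\qedhere$$
\end{proof}

\subsection{The group of translations}

\begin{lemma}\label{LemTorsor}
There are an abelian group $V$, a $V$-torsor $A$ containing $X$, and an affine action of $G$ on $A$ extending its action on $X$, with the following properties.
\begin{enumerate}
\item Every element of $V$ has the form $x'-x$ with $x,x'\in X$.
\item If $x,x'\in X$ and $z\in X\setminus\cl(x,x')$, then $z+(x'-x)\in X$.
\item If $(z,x,x')$ is independent, then $z+(x'-x)=m(z,x,x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an independent pair $(a,b)$, write $[a,b]x=m(x,a,b)$. If $a,b\in S$, then $[a,b]$ is a permutation of $X\setminus\cl(S)$ which commutes with $G_S$ and maps each element to one equivalent to it over $S$. We will repeatedly use that two $G_S$-equivariant maps on $X\setminus\cl(S)$ are equal as soon as they agree at one element. All the auxiliary elements below can be chosen because $n\geq 17$.

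Let $x,x'\in X$ be arbitrary and let $z\notin\cl(x,x')$. Choose $y\notin\cl(x,x',z)$ and put
$$T_{x,x'}z=[y,x'][x,y]z.$$
If $y'\notin\cl(x,x',z,y)$, then (M2) gives $[y',x'][x,y']z=[y',x'][y,y'][x,y]z=[y,x'][x,y]z$. Comparing two choices with a third, we see that $T_{x,x'}z$ does not depend on $y$. In particular it lies in $\cl(x,x',z)$. By (M1),
\begin{equation}\label{EqCocycle}
T_{x,x}z=z\quad\text{and}\quad T_{x',x''}T_{x,x'}z=T_{x,x''}z\qquad\text{for }z\notin\cl(x,x',x'').
\end{equation}

\noindent\textbf{Claim.} \textit{Let $w$ be a product of maps $T$ whose indices lie in a set $S$ of rank at most $8$, and let $x\notin\cl(S)$. Then $w=T_{x,wx}$ on $X\setminus\cl(S,x)$.}

\vspace{0.2cm}

\noindent\textit{Proof of the Claim.} Let $(y_0,y,z)$ be independent over $S,x$. Outside $\cl(S,y_0)$, the map $w$ is a product of maps $[a,b]$ with $a,b\in S\cup\{y_0\}$. Put $z_1=[x,y]z$. By (M1) and (M4), we have $z=[y,x]z_1=[y,z_1]x$. By (M5) and (M4),
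$$wz=[y,z_1]wx=[y,wx]z_1=T_{x,wx}z.$$
Both sides are equivariant under $G_{S,x}$, so the Claim follows.

\vspace{0.2cm}

\noindent Call two pairs $(x,x')$ and $(u,u')$ in $X^2$ \textit{parallel} if $T_{x,x'}$ and $T_{u,u'}$ agree outside $\cl(x,x',u,u')$. Evaluating at an element outside the closure of three pairs shows that this is an equivalence relation. Let $V$ be the quotient and write $x'-x$ for the class of $(x,x')$. By the Claim, the composite of two maps $T$ agrees with a map $T$ outside a flat of rank at most $5$. Composition therefore induces a well-defined associative law on $V$. By \eqref{EqCocycle} it is a group law, and $(x''-x')+(x'-x)=x''-x$. The Claim also gives
\begin{equation}\label{EqTranslate}
T_{x,x'}z-z=x'-x\qquad\text{for }z\notin\cl(x,x').
\end{equation}

The group $V$ is abelian. Indeed, write one element as a product of two maps $[a,b]$ with indices in a set $S$ of size at most $3$. By \eqref{EqTranslate}, any other element can be written as $[y,x'][x,y]$ with both $(x,y)$ and $(y,x')$ independent over $S$. The two products commute by (M5).

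If $x'-x=0$, then $[y,x']z_1=z=[y,x]z_1$, where $z_1=[x,y]z$. By (M4) we get $[y,z_1]x'=[y,z_1]x$, so $x'=x$ by (M1). Hence, for any $x_0\in X$, the map $x\mapsto x-x_0$ embeds $X$ in a $V$-torsor $A$. The construction of $V$ is $G$-invariant, so $G$ acts on $V$ by automorphisms and on $A$ by $g(x+v)=gx+gv$. Assertion (1) holds by definition, (2) follows from \eqref{EqTranslate}, and (3) follows from \eqref{EqTranslate} and (M2).
\end{proof}

\noindent Let $V_0$ be the subgroup of $V$ fixed by $G$.

\begin{lemma}\label{LemOrbits}
Every element of $A\setminus X$ is fixed by $G$. The set $V\setminus V_0$ is a single orbit, consisting of the differences $b-a$ of independent pairs.
\end{lemma}

\begin{proof}
Let $\xi=x_1+(x_2-x_3)\in A$, where $S=\{x_1,x_2,x_3\}\subset X$. Let $(y,z)$ be independent over $S$. Applying Lemma \ref{LemTorsor}(2) twice, we see that $z'=z+(x_2-x_3)+(x_1-y)$ lies in $X$. We have $\xi=z'+(y-z)$. If $z'\notin\cl(y,z)$, then $\xi\in X$. Otherwise $z'=N(y,z)$ for an operation $N$, so $\xi=N(y,z)+(y-z)$ for every pair $(y,z)$ independent over $S$. Given $g\in G$, choose this pair independent over $S\cup gS$. The same formula then gives $g\xi$, so $g\xi=\xi$.

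Similarly, let $v=x'-x$ and $z\notin\cl(x,x')$. Either $(z,z+v)$ is independent, or $v=N(z)-z$ for a unary operation $N$, and then $v\in V_0$ as above. The differences of independent pairs form one orbit, and they are not in $V_0$ because $G_a$ moves $b$.
\end{proof}

\noindent Thus $G$ is geometric of rank $n$ on $A$. From now on, closures and operations refer to this action. Since flats are fixed sets of affine maps, they are stable under $(x,y,z)\mapsto x-y+z$ and under translation by $V_0$.

\subsection{The linear structure}

Let $D$ be the ring of endomorphisms of $V$ which commute with $G$.

\begin{lemma}
The ring $D$ is a division ring.
\end{lemma}

\begin{proof}
By Lemma \ref{LemOrbits}, every proper $G$-invariant subgroup of $V$ is contained in $V_0$. Let $0\neq\alpha\in D$. If $\alpha(V)\subset V_0$, then $\alpha$ is constant on $V\setminus V_0$. The relation $(c-b)+(b-a)=c-a$ for an independent triple shows that the constant is $0$, so $\alpha=0$. Hence $\alpha$ is surjective, and $\ker\alpha\subset V_0$.

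Let $v\in\ker\alpha$, let $(a,b)$ be independent and put $c=a+\alpha(b-a)\in\cl(a,b)$. If $c$ were in $\cl(a)$, we would have $\alpha(b-b')=0$ for $b'\notin\cl(a,b)$. So $c\notin\cl(a)$, and $b\in\cl(a,c)$. Since $b+v\notin\cl(a)$, some $g\in G_a$ maps $b$ to $b+v$. It fixes $c$, hence also $b$. Therefore $v=0$.
\end{proof}

\noindent So $V$ is a vector space over $D$, the subgroup $V_0$ is a subspace, and $G$ acts on $V$ through $\GL(V,V_0)$.

\begin{lemma}\label{LemAffine}
Let $C$ be an independent tuple of length at most $3$, and suppose that $\cl(C)$ contains an element $o$. For every operation $F(x,C)$ there is $\alpha\in D$ such that
$$F(b,C)-F(a,C)=\alpha(b-a)\qquad\text{for all }a,b\notin\cl(C).$$
Consequently $\cl(a,C)=\cl(C)+D(a-o)$.
\end{lemma}

\begin{proof}
Let $(a,b,C,d)$ be independent. Regard $o$ as the value of an operation at $C$, and apply Corollary \ref{CorTame} to $(x,C,d)\mapsto F(x,C)-o+d$. The value of this operation at $a$ lies outside $\cl(a,b,C)$. We obtain an operation $N$ such that
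$$F(b,C)-F(a,C)=N(a,b,z)-z\qquad\text{for all }z\notin\cl(a,b,C).$$
One $z$ can serve for two different tuples $C$. So the left side does not depend on $C$, as long as $C$ is independent over $a,b$. We denote it by $\delta(a,b)$.

Next let $(a,b,c,C)$ be independent, and put $e=a-b+c$ and $s=a-o+c$. An element of $G_C$ exchanging $a$ and $c$ fixes both $s\notin\cl(C)$ and $\xi=F(a,C)-o+F(c,C)$. By Lemma \ref{LemReflection}, $\xi\in\cl(s,C)$. An element of $G_C$ mapping $(a,c)$ to $(b,e)$ fixes $s$, hence it fixes $\xi$. This means that $\delta(a,b)=\delta(e,c)$. Since $e=c-(b-a)$, and $c\notin\cl(a,b)$ is arbitrary, $\delta(a,b)$ depends only on $b-a$.

For arbitrary $x,x'\in X$, put $\delta(x,x')=F(x',C)-F(x,C)$, where $C$ is independent over $x,x'$. This equals $\delta(z,x')-\delta(z,x)$ for $z\notin\cl(x,x',C)$, so it does not depend on $C$. It satisfies $\delta(x,x')+\delta(x',x'')=\delta(x,x'')$. If $v=x'-x$ and $z\notin\cl(x,x')$, then $(x,z)$ and $(x',z+v)$ are independent pairs with the same difference. Hence $\delta(x,x')=\delta(z,z+v)$, and $\delta(x,x')$ depends only on $v$. The formula $\alpha(x'-x)=\delta(x,x')$ therefore defines an additive and $G$-equivariant map, that is, an element of $D$.

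The required identity holds when $(a,b)$ is independent over $C$. It follows in general by comparing $a$ and $b$ with a third element. Finally, $F(a,C)-\alpha(a-o)$ does not depend on $a\notin\cl(C)$, so it is fixed by $G_C$ and lies in $\cl(C)$. This proves one inclusion in the last assertion, and the other holds because $D$ commutes with $G$.
\end{proof}

\noindent The last lemma passes from flats of small rank to all flats.

\begin{lemma}\label{LemLinear}
Let $\Gamma\leq\GL(V,V_0)$ be geometric on $V$. If the closure of every set $S$ of at most $3$ vectors is $V_0+\sum_{v\in S}Dv$, then the same holds for every finite set $S$.
\end{lemma}

\begin{proof}
Flats are subspaces containing $V_0$. Let $\{a_1,\dots,a_r\}$ be a counterexample of least size. It is independent and $r\geq 4$. Put
$$Y=\cl(a_1,\dots,a_r),\qquad U_1=Da_1\oplus\dots\oplus Da_r,\qquad U=V_0\oplus U_1\subsetneq Y.$$
By minimality, any $r$ vectors of $Y$ which are linearly independent modulo $V_0$ form a basis of the flat $Y$. Let $k$ be the prime field of $D$. It follows that the natural action of $\GL_r(k)$ on $U_1$ extends uniquely to an action on $Y$ by maps induced by $\Gamma$.

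If $\gamma\neq 1$ fixes a hyperplane of $k^r$, its fixed set in $Y$ is a proper flat containing $r-1$ independent vectors of $U$. By minimality,
\begin{equation}\label{EqFix}
\text{every vector of $Y$ fixed by such an element $\gamma$ lies in $U$.}
\end{equation}
If $\gamma$ is also an involution, then $y+\gamma y\in U$ for all $y\in Y$, so $\gamma$ acts as $-1$ on $Y/U$. A transvection is such an involution in characteristic $2$, and a product of two of them otherwise. Hence $\SL_r(k)$ acts trivially on $Y/U$. For $y\in Y$, the $V_0$-component of $\gamma y-y$ is a homomorphism from the perfect group $\SL_r(k)$ to $V_0$. Therefore $\gamma y-y\in U_1$ for all $\gamma\in\SL_r(k)$.

Let $\tau$ be the transvection which maps $a_1$ to $a_1+a_2$ and fixes the other $a_i$. We choose a finite subgroup $B\leq\SL_r(k)$ which commutes with $\tau$ and has order invertible in $k$.
\begin{itemize}
\item If the characteristic is not $2$, let $B$ consist of the diagonal matrices with entries $\pm 1$, determinant $1$, and first two entries equal. It fixes no non-zero vector of $U_1$.
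\item In characteristic $2$, let $B$ be generated by a Singer cycle of $\GL_{r-2}(k)$ acting on the span of $a_3,\dots,a_r$. Its fixed space in $U_1$ is $Da_1\oplus Da_2$.
\end{itemize}
Averaging over $B$ gives a vector $y\in Y\setminus U$ fixed by $B$. Then $\tau y-y$ is a vector of $U_1$ fixed by $B$. In the first case $\tau y=y$. In the second case $\tau^2=1$, so $\tau y-y$ is also fixed by $\tau$ and equals $\mu a_2$ for some $\mu\in D$; then $\tau$ fixes $y-\mu a_1$. Both conclusions contradict \eqref{EqFix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmShort}]
\textbf{Case 1: $G$ fixes an element $o\in A$.} Take $o$ as origin and identify $A$ with $V$. Then $\cl(\emptyset)=V_0$, and $X=V\setminus V_0$ by Lemma \ref{LemOrbits}. By Lemmas \ref{LemAffine} and \ref{LemLinear}, the closure of a finite set is its linear span together with $V_0$. So $\dim V/V_0=n$, and $G$ is transitive on the ordered bases of $V$ modulo $V_0$. Hence $G=\GL(V,V_0)$, which is type $(4)$.

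\vspace{0.2cm}

\noindent\textbf{Case 2: $G$ fixes no element of $A$.} Then $X=A$. Let $N$ be a unary operation. Lemma \ref{LemAffine}, used with one dummy parameter, gives $\alpha\in D$ with $N(b)-N(a)=\alpha(b-a)$ for independent pairs, hence for all pairs. If $\alpha\neq 1$, then $a-(\alpha-1)^{-1}(N(a)-a)$ does not depend on $a$ and is fixed by $G$, which is excluded. So $N(a)-a$ is a constant, necessarily in $V_0$. This shows that $\cl(a)=a+V_0$.

Choose any origin $o\in A$. By Lemma \ref{LemAffine}, the group $G_o$ satisfies the hypothesis of Lemma \ref{LemLinear}. As in Case 1, we get $\dim V/V_0=n-1$ and $G_o=\GL(V,V_0)$. Thus $G$ is a transitive subgroup of $V\rtimes\GL(V,V_0)$ containing the stabilizer of $o$, so it is the whole group. This is type $(5)$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem A]
By Theorems \ref{ThmLong} and \ref{ThmShort}, every transitive geometric group of rank $n\geq 17$ is on the list. Conversely, in types $(1)$ to $(3)$, the stabilizer of $j<n$ elements in distinct fibres fixes these fibres and is transitive on the rest, and the stabilizer of $n$ such elements is trivial. (In type $(3)$ the fibres are singletons.) In types $(4)$ and $(5)$, use that the pointwise stabilizer in $\GL(V,V_0)$ of a proper subspace $U\supset V_0$ is transitive on $V\setminus U$. In each case the complement in question has at least two elements. So these groups are geometric of rank $n$.
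\end{proof}

\begin{proof}[Proof of Corollaries B and C]
The points form a system of blocks, so in a primitive group they are singletons. An infinite primitive group therefore has infinitely many points, which excludes types $(1)$ to $(3)$. In type $(4)$ the points are singletons only if $V_0=0$ and $|D|=2$, and then the group is finite. In type $(5)$ they are singletons exactly when $V_0=0$. This proves Corollary B.

For Corollary C, remove the elements fixed by all automorphisms and apply Theorem A. Only types $(4)$ and $(5)$ can have infinitely many points. Their geometries are the projective space and the affine space of $V/V_0$.
\end{proof}

\begin{thebibliography}{RST17}

\bibitem[Ca92]{Ca92} P.~J. Cameron, \emph{Infinite geometric groups of rank 4}, European J. Combin. \textbf{13} (1992), 87--88.

\bibitem[Ca99]{Ca99} P.~J. Cameron, \emph{Permutation Groups}, London Math. Soc. Student Texts 45, Cambridge University Press, 1999.

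\bibitem[CD79]{CD79} P.~J. Cameron and M. Deza, \emph{On permutation geometries}, J. London Math. Soc. (2) \textbf{20} (1979), 373--386.

\bibitem[Ha54]{Ha54} M. Hall, \emph{On a theorem of Jordan}, Pacific J. Math. \textbf{4} (1954), 219--226.

\bibitem[HK18]{HK18} T. Hyttinen and K. Kangas, \emph{Categoricity and universal classes}, Math. Log. Q. \textbf{64} (2018); arXiv:1712.08532.

\bibitem[Ma89]{Ma89} T. Maund, \emph{Bases for permutation groups}, D.Phil. thesis, University of Oxford, 1989.

\bibitem[Pi96]{Pi96} A. Pillay, \emph{Geometric Stability Theory}, Oxford Logic Guides 32, Oxford University Press, 1996.

\bibitem[RST17]{RST17} E. Rips, Y. Segev and K. Tent, \emph{A sharply 2-transitive group without a non-trivial abelian normal subgroup}, J. Eur. Math. Soc. \textbf{19} (2017), 2895--2910.

\bibitem[Te16]{Te16} K. Tent, \emph{Sharply 3-transitive groups}, Adv. Math. \textbf{286} (2016), 722--728.

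\bibitem[Ti52]{Ti52} J. Tits, \emph{G\'en\'eralisations des groupes projectifs bas\'ees sur leurs propri\'et\'es de transitivit\'e}, Acad. Roy. Belgique Cl. Sci. M\'em. \textbf{27} (1952).

\bibitem[Ur66]{Ur66} K. Urbanik, \emph{Linear independence in abstract algebras}, Colloq. Math. \textbf{14} (1966), 233--255.

\bibitem[We55]{We55} A. Weil, \emph{On algebraic groups of transformations}, Amer. J. Math. \textbf{77} (1955), 355--391.

\bibitem[Zi88]{Zi88} B.~I. Zil'ber, \emph{Hereditarily transitive groups and quasi-Urbanik structures} (Russian), Trudy Inst. Mat. Sib. Otd. AN SSSR \textbf{8} (1988), 58--77.

\end{thebibliography}

\end{document}
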